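\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\val}{\operatorname{val}_q}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

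\title[Fukaya categories and Maslov flow]{Invariance of the Fukaya category \\ under Maslov flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the split-closed Fukaya category of immersed Lagrangians in a compact symplectic manifold is invariant, up to rescaling the disk potential, along any path of symplectic forms whose class moves in the direction of the first Chern class. K\"ahler-Ricci flow is an example. Results of Palmer-Woodward continue a single brane for a short time and across certain walls; our result applies to all branes and to paths of any length. The proof rests on a second theorem: the sum of any brane with its shift is quasi-isomorphic to a matrix-valued bounding cochain on one fixed finite union of Whitney spheres, with valuation bounded below independently of the brane.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

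The Floer theory of Lagrangian immersions, constructed by Akaho-Joyce \cite{akaho} in the framework of Fukaya-Oh-Ohta-Ono \cite{fooo}, sees the symplectic form through the areas of holomorphic disks. Suppose that the symplectic class moves in the direction of the first Chern class and that a Lagrangian is carried along with it. Areas then change in proportion to Maslov indices, and the Floer theory should merely be rescaled. Palmer-Woodward \cite{pw:flow} proved this for as long as the Lagrangian remains immersed and its weakly bounding cochain keeps positive valuation. In \cite{pw:surgery} they showed that, under suitable hypotheses, a surgery takes the brane across the wall where the valuation at a double point reaches zero. The time gained by such a step depends on the finest scale of the current Lagrangian. The steps could therefore have finite sum, and the brane could be lost at a time when the symplectic form is still regular. We show that, up to direct summands, no brane is ever lost.

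Mirror symmetry predicts this. The flow should multiply the mirror potential by a constant, which does not change the triangulated category of matrix factorizations. It is suggested in \cite{pw:surgery} that the walls on the symplectic side should disappear in a suitable theory of versal deformations of branes. We obtain a global substitute for such a theory: one Lagrangian whose Maurer-Cartan solutions, in all ranks, account for the whole Fukaya category.

Several lines of earlier work are relevant. Fukaya's trick \cite{fu:cyclic} deforms a fixed finite collection of Lagrangians for a short time. Charest-Woodward \cite{flips} and Venugopalan-Woodward-Xu \cite{vwx} construct branes near a transition of the minimal model program, that is, shortly before a singular time of the flow. Joyce \cite{joyce} conjectures that mean curvature flow with surgery moves a brane for all time inside a fixed Calabi-Yau manifold. The criteria of Abouzaid \cite{ab:gen} and Abouzaid-Fukaya-Oh-Ohta-Ono \cite{afooo} reduce a Fukaya category to finitely many branes, when enough Floer-nontrivial branes are known. For plumbings, Jeong-Karabas-Lee \cite{jkl} describe the compact immersed Fukaya category by proper modules. Approximate generation, with control of the energy, was developed by Guillermou-Viterbo \cite{gv} for sheaves and by Ambrosioni-Biran-Cornea \cite{abc} for Fukaya categories. We use an approximate statement of this kind, for generators that are themselves zero objects, and turn it into an exact one.

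Let $\Lambda$ be the Novikov field in a variable $q$, with real coefficients, valuation $\val$ and valuation ring $\Lambda_0$. We set $\val(0)=\infty$. Throughout, $X$ is a compact symplectic manifold of dimension $2n\ge 4$. Lagrangians are compact, immersed, oriented, and spin relative to a fixed background bundle.

\begin{definition}
Let $\LL=(L_i)$ be a finite collection of Lagrangians whose union has clean self-intersection. A \emph{brane supported on $\LL$} with \emph{potential} $w\in\Lambda$ consists of finite-dimensional $\Z_2$-graded vector spaces $V_i$ and an odd element
\[ b\in\bigoplus_{i,j}\Hom(V_i,V_j)\otimes CF(L_i,L_j),\qquad \val(b)>0, \]
satisfying the projective Maurer-Cartan equation
\[ m_0(1)+m_1(b)+m_2(b,b)+\cdots=w\cdot 1 . \]
In other words, $b$ is a weakly bounding cochain on the immersion made of $\dim V_i$ copies of each $L_i$. The branes with potential $w$ form a $\Lambda$-linear $\Z_2$-graded $A_\infty$ category $\Fuk(X,\omega,w)$, which is closed under cones. Its split closure is denoted $\Fuk^\pi(X,\omega,w)$.\footnote{The foundations attach a category to each finite collection, and $\Fuk$ is the union of these categories. By Theorem \ref{thm:versal} the union stabilizes after split closure, so the way it is formed does not matter.}
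\end{definition}

\begin{definition}
A \emph{Maslov flow} is a smooth path of symplectic forms $\omega_t$ on $X$ with
\[ [\omega_t]=[\omega_0]-t\,c_1(X)\in H^2(X,\R). \]
\end{definition}

For an $A_\infty$ category $\mathcal C$ and $c\in\Lambda^\times$, let $c\cdot\mathcal C$ be the category obtained by multiplying all composition maps by $c$. It has the same twisted complexes as $\mathcal C$, and an equivalent derived category. The main result is the following.

\begin{theorem}\label{thm:flow}
Let $\omega_t$, $t\in[0,T]$, be a Maslov flow and let $\val(w)>T$. There is a quasi-equivalence
\[ \Psi:\ q^{-T/2}\cdot\Fuk^\pi(X,\omega_0,w)\ \longrightarrow\ \Fuk^\pi(X,\omega_T,q^{-T}w). \]
In particular the split-closed derived Fukaya categories at the two ends are equivalent as $\Lambda$-linear triangulated categories. For every brane $E$ in $(X,\omega_0)$ with potential $w$, the object $\Psi(E)\oplus\Psi(E)[1]$ is a brane in $(X,\omega_T)$.
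\end{theorem}

The hypothesis on $w$ says only that the potential keeps positive valuation, as the potential of any brane must. It includes the case $w=0$. No rationality, monotonicity or generation hypothesis is made. The uniformity in time comes from the next result.

\begin{theorem}\label{thm:versal}
For every $v>0$ there exist $\eps>0$ and a finite collection $\GG$ of Whitney spheres in $(X,\omega)$, in general position and each contained in a Darboux chart, with the following property. For every brane $E$ with potential $w$ satisfying $\val(w)\ge v$, the sum $E\oplus E[1]$ is quasi-isomorphic to a brane supported on $\GG$ with
\[ \val(b)\ge\eps . \]
If $\omega=\omega_s$ belongs to a smooth family $\omega_t$, then $\GG$ extends to a smooth family $\GG_t$, for $t$ near $s$, having the same property with the same $\eps$.
\end{theorem}

Thus every brane, after adding its shift, has a representative at a definite distance from all the walls. Theorem \ref{thm:flow} reduces several questions about large parameters to questions about small ones.

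\begin{corollary}\label{cor:apps}
The following hold for the split-closed derived Fukaya categories.
\begin{enumerate}
\item {\rm (K\"ahler-Ricci flow)} If the flow $\partial_t\omega_t=-\operatorname{Ric}(\omega_t)/2\pi$ exists on $[0,T]$ and $\val(w)>T$, then the category of $(X,\omega_t,q^{-t}w)$ is independent of $t\in[0,T]$.
\item {\rm (Fano manifolds)} Let $\omega$ and $\kappa$ be K\"ahler forms with $[\kappa]=c_1(X)$, and let $\val(w)>0$. For every $t>0$, the substitution $q\mapsto q^{1/t}$ identifies the category of $(X,\omega,w)$ with that of the form $\kappa+\omega/t$, with potential the image of $q^tw$. So forms arbitrarily close to a monotone one determine the categories of all K\"ahler forms.
\item {\rm (Blow-ups)} Let $c_1(X)=0$ in real cohomology. Fix a symplectic ball in $X$ and let $X_\lambda$ be the blow-up along the concentric ball of capacity $\lambda$. For $0<\lambda'<\lambda$ and $\val(w)>0$, the categories of
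\[ (X_{\lambda'},w)\quad\text{and}\quad \bigl(X_\lambda,\ q^{(\lambda-\lambda')/(n-1)}w\bigr) \]
are equivalent. So the Fukaya category of the blow-up does not depend on the size of the ball.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not construct a mean curvature flow with surgeries, and the branes produced at later times are in general immersed with high multiplicity. We do not know whether $\Psi(E)$ itself is always a brane rather than a summand of one. We also do not prove that $\Psi$ is independent of choices.
\end{remark}

\vskip .1in\noindent{\em Outline of proof.}
Section \ref{sec:fuk} lists the foundational results that we quote and proves a Newton lemma, which corrects an isomorphism that holds only to finite order in $q$. In Section \ref{sec:spheres} we place a pair of Whitney spheres at each cell of a fine grid in each Darboux chart. Section \ref{sec:diag} shows that $q^\eta$ times the identity of the diagonal factors, modulo $q^{7\eta}$, through products of these spheres. The use of a cell decomposition to resolve the diagonal follows an idea of Nadler \cite{nadler}; here it is available only chart by chart, and the local results are multiplied together. Since the diagonal acts as the identity, every brane inherits such a factorization with the same constants. In Section \ref{sec:versal} the Newton lemma turns this into Theorem \ref{thm:versal}. In Section \ref{sec:flow} we apply Fukaya's trick to the spheres alone and deduce Theorem \ref{thm:flow}.

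\section{Fukaya algebras}\label{sec:fuk}

\subsection{Foundations}

We work in the de Rham model of Fukaya \cite{fu:corr}, and use the following properties of that construction without reproving them. A \emph{polygon} is a stable holomorphic disk with boundary on a collection of Lagrangians, whose corners are the points where the boundary changes branch. Its class $\beta$ lies in the second homology relative to the union of the Lagrangians.

\begin{enumerate}
\item[(F1)] {\rm (Structure \cite[Theorem 1.3 and Section 3]{fu:corr})} For a clean collection $\LL$, the space $CF(L,L')$ is the completed tensor product of $\Lambda_0$ with the forms on $L\times_XL'$, twisted by orientation lines. These are the morphism spaces of a strictly unital, gapped, curved $A_\infty$ category with
\[ m_k=\sum_\beta q^{\omega(\beta)}m_{k,\beta}. \]
The degree of $m_{k,\beta}$ is given by the index formula.

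\item[(F2)] {\rm (Supports \cite[Section 3]{fu:corr})} In any prescribed finite range of areas and numbers of inputs, $m_{k,\beta}$ may be taken to be pull-back and push-forward along an arbitrarily small perturbation of the moduli space of polygons. Its output is thus supported near the image of those polygons that meet the supports of the inputs. Regular isolated polygons are counted with signs. Constant disks without corners give the de Rham differential and the wedge product. If $x,\ol x$ are the two orderings of a transverse intersection point, then constant polygons contribute to $m_2(\ol x,x)$ a top-degree form of integral $\pm1$.

\item[(F3)] {\rm (Invariance \cite[Sections 13--15]{fu:corr})} A change of almost complex structure or of perturbations induces a filtered homotopy equivalence $(f_k)_{k\ge0}$, compatible with passing to subcollections. The term $f_0$ comes from polygons with at most one corner. Hamiltonian isotopic branes are quasi-isomorphic over $\Lambda$.

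\item[(F4)] {\rm (Correspondences and K\"unneth theorem \cite[Theorem 1.7, Sections 5--9 and 16]{fu:corr})} Let $\PP$ be a clean collection in $X^-\times X$ consisting of the diagonal $\Delta$ and some products $G\times G'$ with $G,G'\in\LL$. Quilted strips define a filtered unital $A_\infty$ functor from the category of $\PP$ to bimodules over the category of $\LL$. Up to homotopy equivalence over $\Lambda_0$, it takes $\Delta$ to the diagonal bimodule and $G\times G'$ to $CF(G,-)\otimes CF(-,G')$. The bounding cochains on $\Delta$ and $G\times G'$ for which this holds are built by induction on energy. They vanish modulo $q^R$ provided that those on $G,G'$ do, and that no non-constant sphere, and no non-constant polygon on $G$ alone or on $G'$ alone, has area less than $R$.

\item[(F5)] {\rm (Fukaya's trick \cite{fu:cyclic})} Let $\omega_t$ be a family of symplectic forms that vanish on $\LL$, agree near its intersection points, and tame one almost complex structure $J$. For $t$ in a small interval the moduli spaces of polygons coincide and the areas of each polygon are uniformly comparable. One system of operations $m_{k,\beta}$ then serves for all $t$.
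\end{enumerate}

The statements behind (F4) are written in \cite{fu:corr} for potential zero. We use them only modulo $q^R$ with $R<\val(w)$, where the potential is zero.

We also use the monotonicity lemma \cite{sikorav}. Let a small ball of radius $\varrho$ meet at most one sheet of the boundary condition. A connected holomorphic curve that passes through the center and leaves the ball has area at least $c\varrho^2$. The constant $c>0$ is uniform for compact families of almost complex structures and sheets.

\subsection{Approximate isomorphisms}

Fix $w$ and replace $m_0(1)$ by $m_0(1)-w\cdot1$. By strict unitality the $A_\infty$ relations still hold.

A \emph{twisted complex} consists of spaces $V_i$ and an odd element $b$ as in the definition of a brane, except that we allow $\val(b)\ge0$, provided that the part of valuation zero is strictly triangular. The deformed operations $m^b_k$ then converge. We call the complex \emph{flat} if $m_0^b(1)=0$. The complexes that are flat modulo $q^R$ form an $A_\infty$ category over $\Lambda_0/q^R$. Its cohomology category $H_R$ is triangulated.

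\begin{definition}
A morphism in $H_R$ is an \emph{$\eta$-equivalence} if $q^\eta$ annihilates the identity of its cone.
\end{definition}

By the octahedral axiom, the composite of an $\eta$-equivalence and an $\eta'$-equivalence is an $(\eta+\eta')$-equivalence. If two morphisms in opposite directions have both composites equal to $q^\eta$, then each is a $2\eta$-equivalence. Indeed, $q^\eta$ kills the kernel and cokernel of the induced map on $\Hom(Y,-)$ for every $Y$, and one takes $Y$ to be the cone.

The next lemma is a version, with loss of energy, of the argument by which bounding cochains are transported along a cyclic element in \cite{fu:corr}.

\begin{lemma}[Newton lemma]\label{lem:newton}
Let $A$ be a flat twisted complex, let $(B,b)$ be flat modulo $q^R$, and let $\alpha:A\to B$ be an $\eta$-equivalence with $R>2\eta$. Then there is $b'\equiv b$ modulo $q^{R-\eta}$ such that $(B,b')$ is flat and is quasi-isomorphic to $A$ over $\Lambda$.
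\end{lemma}

\begin{proof}
Lift $\alpha$ to $\Lambda_0$, and let $K$ be its cone, with twisting element $\tau$. Let $I\subset CF(K,K)$ be the subspace of morphisms with target $B$. The curvature $F=m_0^\tau(1)$ lies in $I$ and has valuation $\nu\ge R$. By hypothesis there is an odd $\xi\in CF(K,K)$ with $m_1^\tau(\xi)\equiv q^\eta\cdot 1$ modulo $q^R$.

We will change $\tau$ only by elements of $I$ of valuation at least $R-\eta$. At every stage we therefore have $F\in I$ and
\begin{equation}\label{eq:xi}
m_1^\tau(\xi)\equiv q^\eta\cdot1 \mod q^{R-\eta}.
\end{equation}
Consider the $A_\infty$ relation with inputs $\xi,F$. We have $m_1^\tau(F)=0$, and each term involving $m_3^\tau$ contains $F$ twice. Hence
\[ m_1^\tau m_2^\tau(\xi,F)\equiv\pm q^\eta F \mod q^{\nu+R-\eta}. \]
The element $m_2^\tau(\xi,F)$ lies in $I$. Replace $\tau$ by $\tau\mp q^{-\eta}m_2^\tau(\xi,F)$. The new curvature has valuation at least
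\[ \min(\nu+R-2\eta,\ 2\nu-2\eta)\ \ge\ \nu+(R-2\eta). \]
The iteration therefore converges to a flat $\tau$. Its components are the unchanged twisting element of $A$, a flat element $b'$ on $B$, and a closed morphism $\alpha':A\to(B,b')$.

By \eqref{eq:xi}, in the limit $m_1^\tau(\xi)=q^\eta(1+\zeta)$ with $\val(\zeta)>0$. Multiplication by $1+\zeta$ is an invertible chain map on $CF(K,K)$, and it is null-homotopic over $\Lambda$. So $K$ is a zero object, and $\alpha'$ is a quasi-isomorphism.
\end{proof}

\section{Whitney spheres}\label{sec:spheres}

In this section and the next two, the symplectic form may vary in a small smooth family $\omega_t$. Charts and compatible almost complex structures are chosen smoothly in $t$, and all constants are uniform. We omit $t$ from the notation.

\subsection{The local model}

Put $d=2n$. We need $d+1$ product Lagrangian subspaces that are ordered relative to the diagonal.

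\begin{lemma}\label{lem:linear}
There are Lagrangian subspaces $\Pi_j,\Pi'_j\subset\C^n$, $j=0,\dots,d$, and unitary coordinates on $(\C^n)^-\times\C^n$ in which
\[ \Delta=\R^d,\qquad \Pi_j\times\Pi_j'=\prod_{k=1}^d e^{i\theta_{jk}}\R,\qquad 0<\theta_{jk}<\pi . \]
The angles $\theta_{jk}$ may be taken strictly monotone in $j$, in either prescribed direction.
\end{lemma}

\begin{proof}
The product $\R^n\times i\R^n$ is transverse to $\Delta$. Like any Lagrangian subspace transverse to $\Delta$, it has the stated form in suitable unitary coordinates. Multiplying it by a unit complex scalar, for the complex structure $(-i,i)$, gives another product and adds the same amount to all the angles. Take $d+1$ distinct scalars close to $1$.
\end{proof}

Write $P_j$ for any translate of $\Pi_j\times\Pi'_j$. We choose the direction of monotonicity and the gradings so that the generators of
\[ CF(P_i,P_j)\ \ (i<j)\qquad\text{and}\qquad CF(P_j,\Delta) \]
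have degree $0$. The generator of $CF(\Delta,P_j)$ then has degree $d$.

Let $i<j<k$. For generic translates and the standard complex structure, each of the triples
\begin{equation}\label{eq:triples}
(P_i,P_j,P_k),\qquad (P_i,P_j,\Delta),\qquad(\Delta,P_i,P_j)
\end{equation}
bounds exactly one holomorphic triangle, and it is regular. Indeed, the problem splits into $d$ problems in the plane. In each of them the three lines have the cyclic order for which the triangle they enclose is counted.

\subsection{Bounding cochains on the spheres}

Choose $r>0$ and Darboux charts
\[ \psi_\alpha:[-4r,4r]^{2n}\to X,\qquad\alpha=1,\dots,N, \]
such that the images of $(-r,r)^{2n}$ cover $X$.

A Whitney sphere in $\C^n$ is an exact immersed sphere with one double point, whose two orderings have degrees $-1$ and $n+1$. The teardrops with a corner at the double point have area $a$, the action of the double point. They sweep out the sphere with degree $\pm1$; see for example \cite{es}. Since $a$ is the smallest possible area, this degree is unchanged by Hamiltonian isotopy or by a change of almost complex structure.

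Flatten a Whitney sphere near a smooth point by a Hamiltonian isotopy, and then rotate and rescale it. We obtain Whitney spheres $S_j,S'_j$ of diameter $O(\rho)$ with
\[ S_j\cap B(\rho)=\Pi_j\cap B(\rho),\qquad S'_j\cap B(\rho)=\Pi'_j\cap B(\rho). \]
We may arrange that $S_j$ and $S_j'$ are in general position with respect to each other, and that all the spheres have the same action $a=O(\rho^2)$.

\begin{lemma}\label{lem:spheres}
For $\rho$ small there is $\hbar\in(0,v)$ with the following property. Let $G$ be the image under some $\psi_\alpha$ of a translate of $S_j$ or $S_j'$ by a point in or near $[-3r,3r]^{2n}$.
\begin{enumerate}
\item No non-constant holomorphic sphere in $X$, and no non-constant polygon on $G$, has area less than $\hbar$.
\item For each $w$ with $\val(w)\ge v$, there is a weakly bounding cochain on $G$ with potential $w$ and valuation at least $\hbar$. The resulting brane is a zero object over $\Lambda$.
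\end{enumerate}
\end{lemma}

\begin{proof}
By monotonicity there is $R_0\in(0,v)$, independent of small $\rho$, such that non-constant holomorphic spheres have area at least $R_0$, and polygons on $G$ of area less than $R_0$ stay in the chart. Choose $\rho$ so that $2a<R_0$, and put $\hbar=a$. Inside the chart $G$ is exact, so areas of polygons are integer multiples of $a$. This proves (1).

Inside the chart $G$ is also graded. The curvature has degree $2$, and $2\notin\{-1,n+1\}$ because $n\ge2$. Hence $G$ is flat modulo $q^{R_0}$. The generator $x$ of degree $-1$ satisfies $m_1(x)\equiv\pm q^a\cdot1$ modulo $q^{R_0}$. So $0\to G$ is an $a$-equivalence. Lemma \ref{lem:newton} gives a cochain of valuation at least $R_0-a>\hbar$, which proves (2).
\end{proof}

From now on $\rho$ and $\hbar$ are fixed.

\subsection{The collection}

Let $h>0$ be a small number dividing $r$. In each chart, subdivide the cube $K=[-3r,3r]^{2n}$ into cubes of side $h$. For every cell $\sigma$ of this subdivision, of dimension $j\in\{0,\dots,d\}$, choose generic points $z_\sigma,z'_\sigma$ within distance $h$ of its center. Set
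\[ G_\sigma=\psi_\alpha(S_j+z_\sigma),\qquad G'_\sigma=\psi_\alpha(S'_j+z'_\sigma),\qquad P_\sigma=G_\sigma\times G'_\sigma . \]
Let $\GG$ be the collection of all the $G_\sigma$ and $G'_\sigma$, from all the charts. It is in general position, and it remains so for nearby $\omega_t$. Let $\PP$ consist of $\Delta$ and the $P_\sigma$. This is a clean collection in $X^-\times X$. For small $h$ the $P_\sigma$ are transverse to $\Delta$, uniformly in $h$ and $\sigma$.

\section{Holomorphic polygons near the diagonal}\label{sec:diag}

A \emph{flag} is a chain $F=(\sigma_0<\dots<\sigma_k)$ of cells in one chart, each a proper face of the next. Flags are the simplices of the barycentric subdivision of $K$.

Near a flag, $\Delta$ and the $P_{\sigma_i}$ are the affine subspaces of Lemma \ref{lem:linear}. Their intersection points there lie within $O(h)$ of the flag. They give generators
\[ x_{\sigma\tau}\in CF(P_\sigma,P_\tau)\ \ (\sigma<\tau),\qquad x_\sigma\in CF(P_\sigma,\Delta),\qquad \ol x_\sigma\in CF(\Delta,P_\sigma). \]
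By Stokes' theorem, the area of a polygon near the flag is determined by its corners. Let $a(F)$ be the area prescribed by the corners
\[ \ol x_{\sigma_0},\ x_{\sigma_0\sigma_1},\ \dots,\ x_{\sigma_{k-1}\sigma_k},\ x_{\sigma_k}. \]
It is a sum of areas of triangles of the types \eqref{eq:triples}. So $0\le a(F)\le C_0h^2$, with $C_0$ independent of $h$. We fix the constants
\begin{equation}\label{eq:constants}
\eta_0=C_0h^2,\qquad \eta=N\eta_0,\qquad R=7\eta,\qquad \ell=N(d+1).
\end{equation}
Note that $\ell$ does not depend on $h$.

Take $h$ so small that $R<\hbar$. By Lemma \ref{lem:spheres}, all members of $\PP$ are then flat modulo $q^R$ with the zero cochain. In this section we work over $\Lambda_0/q^R$.

\subsection{The quotient complex}

We use the quotient of the category of $\PP$ by the objects $P_\sigma$, as constructed by Lyubashenko-Ovsienko \cite{lo}. The endomorphism complex of $\Delta$ in the quotient is
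\[ Q=CF(\Delta,\Delta)\oplus\bigoplus_{k\ge1}\bigoplus_{\tau_1,\dots,\tau_k}CF(\Delta,P_{\tau_1})\otimes\dots\otimes CF(P_{\tau_k},\Delta)[k]. \]
Here the $\tau_i$ are arbitrary cells, and $k$ is called the \emph{length}.

The differential $\delta$ applies the operations $m_j$ to consecutive substrings in all possible ways. The product $e\cdot e'$ of two strings applies them to those consecutive substrings of the concatenation that contain the last factor of $e$ and the first factor of $e'$. The product satisfies the Leibniz rule and has unit $1\in CF(\Delta,\Delta)$. The differential does not increase length, and the length of a product is at most the sum of the lengths.

\begin{theorem}\label{thm:diag}
For $h$ sufficiently small, $q^\eta\cdot1=\delta c$ for some $c\in Q$ of length at most $\ell$.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Confinement}

\begin{lemma}\label{lem:confine}
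There is $C_1$ independent of $h$ such that, for $h$ small and $D=C_1h$, every polygon of area less than $R$ has the following properties.
\begin{enumerate}
\item Suppose its boundary lies on $\Delta$ and the $P_{\sigma_i}$ of a single flag, and one of its corners is among the points listed above. Then it stays within distance $D$ of the flag.
\item Suppose its boundary lies on $\Delta$ and at most $\ell$ of the $P_\sigma$, from any charts. Then each of its boundary arcs on $\Delta$ has diameter less than $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the affine subspaces involved pass within $O(h)$ of the flag and are uniformly transverse. So at distance $D/2$ from the flag, for $C_1$ large, they are separated from each other by a fixed multiple of $D$. A polygon that reaches distance $D$ then has area at least $cD^2$ by monotonicity.

For (2), uniform transversality bounds the number of points of $P_\sigma\cap\Delta$. It also gives
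\[ \dist(p,P_\sigma)\ge c\,\dist(p,P_\sigma\cap\Delta),\qquad p\in\Delta. \]
An arc of diameter at least $D$ in $\Delta$ therefore contains a point at distance at least $c'D$ from all the $P_\sigma$ involved. Here $c'$ depends on $\ell$ but not on $h$. Monotonicity at this point gives area at least $c''D^2$.

Since $R=7NC_0h^2$, both lower bounds exceed $R$ once $C_1$ is large.
\end{proof}

In a string $y_0\otimes\dots\otimes y_k$ with $k\ge1$, we may take $y_0$ and $y_k$ to be intersection points lying on $\Delta$. Call them the \emph{initial} and \emph{final} points of the string. The \emph{support} of an element of $Q$ is the subset of $\Delta\cong X$ consisting of the support of its length-zero part and the initial points of the strings that occur in it.

\subsection{Chains in one chart}

\begin{proposition}\label{prop:local}
For each chart $\alpha$ there is $c_\alpha\in Q$, of length at most $d+1$, such that
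\[ e_\alpha:=q^{\eta_0}\cdot1-\delta c_\alpha \]
is supported outside $\psi_\alpha((-2r,2r)^{2n})$. In every string occurring in $e_\alpha$, the initial and final points are within $O(h)$ of each other.
\end{proposition}

\begin{proof}
For a flag $F=(\sigma_0<\dots<\sigma_k)$ put
\[ c(F)=q^{\eta_0-a(F)}\,\ol x_{\sigma_0}\otimes x_{\sigma_0\sigma_1}\otimes\dots\otimes x_{\sigma_{k-1}\sigma_k}\otimes x_{\sigma_k}. \]
By Lemma \ref{lem:confine}(1), only polygons near the flag contribute to $\delta c(F)$. These obey the $\Z$-grading of the local model.

An operation $m_j$ on a proper substring takes values in a space with one local generator. By degree it vanishes unless $j=2$. In that case it counts triangles of one of the types \eqref{eq:triples}, and the count is $\pm1$. To see this, deform the almost complex structure near the flag to the standard one. The triangles remain confined during the deformation. They cannot degenerate, because there are no other local generators and no local disks or spheres.

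The operation on the whole string gives a form of degree $d-k$ on $\Delta$. Comparing areas, we obtain
\begin{equation}\label{eq:dc}
\delta c(F)=\sum_{i}\pm c(F\setminus\sigma_i)+q^{\eta_0}\ev(F).
\end{equation}
Here $\ev(F)$ is a real $(d-k)$-form supported within $O(h)$ of $F$, and the sum is absent when $k=0$. For $k=0$ the form $\ev(F)$ has integral $\pm1$ by (F2).

We next normalize signs. Change the signs of the $c(F)$ for vertices so that these integrals equal $1$. The relation $\delta^2=0$ shows that the sum in \eqref{eq:dc} is a reduced cycle on the boundary of the simplex $F$. By induction on $k$, we may thus choose the signs so that this sum is $c(\partial F)$, with $\partial$ the simplicial boundary. The same relation now shows that, up to signs depending only on $k$, the map $\ev$ is a chain map from simplicial $k$-chains to compactly supported $(d-k)$-forms.

Integration over simplices is a second chain map, with values in currents. Both maps carry $F$ into a convex neighborhood $U_F$ of $F$ of radius $O(h)$, and $U_{F'}\subset U_F$ for each face $F'$ of $F$. Both send vertices to currents of integral one. The compactly supported cohomology of $U_F$ lies in top degree, where it is detected by the integral. Induction on $k$ therefore gives a chain homotopy $H$ between the two maps with $H(F)$ supported in $U_F$.

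Let $z$ be the fundamental $d$-chain of $K$. Then $H(z)$ has degree $-1$ and so vanishes. Hence the function $\ev(z)$ differs from plus or minus the characteristic function of $K$ by $\pm H(\partial z)$, which is supported within $O(h)$ of $\partial K$. Choose the sign of $z$ so that $\ev(z)=1$ inside $K$, away from $\partial K$. With $c_\alpha=c(z)$ we get
\[ e_\alpha=q^{\eta_0}(1-\ev(z))-c(\partial z), \]
which has the stated properties.
\end{proof}

\subsection{Multiplying the chains}

Enlarge $C_1$ so that the initial and final points of each string in each $e_\alpha$ are less than $D$ apart.

\begin{lemma}\label{lem:product}
Let $e'\in Q$ have length at most $\ell-(d+1)$. Then $e_\alpha\cdot e'$ is supported within distance $D$ of the support of $e_\alpha$, and within distance $3D$ of the support of $e'$.
\end{lemma}

\begin{proof}
We apply (F2) and Lemma \ref{lem:confine}(2) to each term of the product.

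Consider first a term coming from the length-zero part of $e_\alpha$. The contributing polygon has a boundary arc on $\Delta$ that meets the support of this form. The same arc meets the support of $e'$, and it carries the output. So the resulting term is supported within $D$ of both supports.

Next consider a term coming from a string $y_0\otimes\dots\otimes y_k$ of $e_\alpha$. The contributing polygon has an arc on $\Delta$ from $y_k$ to the support of $e'$. So $y_0$ is within $2D$ of that support. If $y_0$ is not an input of the polygon, then it is the initial point of the resulting string. If it is an input, then the output of the polygon lies on the arc on $\Delta$ adjacent to $y_0$. In both cases the resulting term is supported within $D$ of $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Define $z_{N+1}=1$ and $z_\alpha=e_\alpha\cdot z_{\alpha+1}$. These elements are closed. By the Leibniz rule,
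\[ z_\alpha=q^{\eta_0}z_{\alpha+1}\pm\delta(c_\alpha\cdot z_{\alpha+1}). \]
So $z_1-q^\eta\cdot1$ is the coboundary of an element of length at most $\ell$.

By Lemma \ref{lem:product}, $z_1$ is supported within $3ND$ of the support of every $e_\alpha$. Since $D=O(h)$, for small $h$ its support misses every $\psi_\alpha((-r,r)^{2n})$. These sets cover $X$, so $z_1=0$.
\end{proof}

\section{A versal collection of Lagrangians}\label{sec:versal}

We fix $h$ as in Theorem \ref{thm:diag}, and with it $\GG$, $\eta$ and $R$. Put
\[ \eps=\eta/(4\ell). \]
Let $E$ be a brane with potential $w$, where $\val(w)\ge v$. After a Hamiltonian isotopy we may assume that its support is in general position with respect to $\GG$. Give each member of $\GG$ the bounding cochain of Lemma \ref{lem:spheres} with potential $w$.

\subsection{Approximating a brane}

Define flat twisted complexes $E_0=E,E_1,\dots,E_\ell$ over $\Lambda_0$ as follows. For $G\in\GG$, homological perturbation gives a homotopy equivalence
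\[ V_{j,G}\to CF(G,E_j) \]
from a complex of free $\Lambda_0$-modules of finite rank. Since $\Lambda_0$ is a valuation ring, $V_{j,G}$ is a direct sum of complexes of rank one and two. Set
\[ E_{j+1}=\Cone\Bigl(\bigoplus_{G\in\GG}V_{j,G}\otimes G\to E_j\Bigr). \]
By construction the chain map $CF(G,E_j)\to CF(G,E_{j+1})$ is null-homotopic for every $G$.

Collecting the cones gives an exact triangle
\begin{equation}\label{eq:triangle}
E_\ell[-1]\xrightarrow{\ i\ }B\xrightarrow{\ p\ }E\longrightarrow E_\ell ,
\end{equation}
where $B$ is a flat twisted complex supported on $\GG$. The complex $B$ has a filtration with $2\ell$ steps, two for each $j$. Its twisting element is the sum of the bounding cochains on the spheres and a part that is strictly triangular for this filtration.

\begin{proposition}\label{prop:section}
There is a morphism $s:E\to B$ in $H_R$ with $p\circ s=q^\eta\cdot 1_E$.
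\end{proposition}

\begin{proof}
We work modulo $q^R$. The part of $Q$ of length at most $\ell$ is the cone of the evaluation map $CF(\Delta,Z)\to CF(\Delta,\Delta)$, where $Z$ is the truncated bar construction
\[ Z=\bigoplus_{1\le k\le\ell}\ \bigoplus_{\tau_1,\dots,\tau_k} P_{\tau_1}\otimes CF(P_{\tau_1},P_{\tau_2})\otimes\dots\otimes CF(P_{\tau_k},\Delta)[k-1]. \]
So Theorem \ref{thm:diag} says that $q^\eta\cdot1_\Delta$ factors through $Z$. The object $Z$ is an $\ell$-step extension of sums of objects $C\otimes P_\tau$, with $C$ a complex of free modules.

Apply the functor of (F4), and insert $E$ in one argument of the resulting bimodules. The hypothesis in (F4) holds by Lemma \ref{lem:spheres}, since $R<\hbar$. Write $\cY(E)=CF(-,E)$ for the Yoneda module. We find that $q^\eta$ times the identity of $\cY(E)$ factors through a module $M$ that is an $\ell$-step extension of sums of modules $C\otimes\cY(G)$, with $G\in\GG$.

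We now use the ghost lemma, as in Rouquier \cite{rouquier}. By the Yoneda lemma, morphisms from $C\otimes\cY(G)$ to $\cY(E_j)$ are homotopy classes of chain maps $C\to CF(G,E_j)$. Each of them becomes zero after composition with $E_j\to E_{j+1}$. By induction on the number of steps, every morphism $M\to\cY(E)$ becomes zero after composition with $E\to E_\ell$.

Hence $q^\eta$ annihilates the morphism $E\to E_\ell$ in $H_R$. The triangle \eqref{eq:triangle} then provides $s$.
\end{proof}

\subsection{Correcting the approximation}

\begin{proof}[Proof of Theorem \ref{thm:versal}]
Put $A=E_\ell[-1]\oplus E$. This is a flat twisted complex. By the octahedral axiom, the morphism
\[ (i,s):A\to B \]
of $H_R$ has the same cone as $p\circ s=q^\eta\cdot1_E$. It is therefore a $2\eta$-equivalence.

Conjugate the twisting element of $B$ by the diagonal matrix with entry $q^{k\eps}$ on the $k$-th step of the filtration, in the direction that raises the valuation of the triangular part. The result is a flat complex $B'$ whose twisting element has valuation at least $\eps$. The diagonal matrix, and $q^{2\ell\eps}$ times its inverse, are closed morphisms in opposite directions between $B$ and $B'$. Both composites equal $q^{2\ell\eps}=q^{\eta/2}$. So there is an $\eta$-equivalence $B\to B'$.

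The composite $A\to B'$ is a $3\eta$-equivalence, and $R=7\eta>6\eta$. By Lemma \ref{lem:newton}, we can change the twisting element of $B'$ by terms of valuation at least $4\eta$ so that it becomes a brane quasi-isomorphic to $A$. This brane is supported on $\GG$, has potential $w$, and has valuation at least $\eps$.

It remains to identify $A$. The spheres are zero objects over $\Lambda$, and hence so is the original complex $B$. By \eqref{eq:triangle}, $E_\ell\cong E$. Since the grading is by $\Z_2$, we get $A\cong E\oplus E[1]$.

The bound on the valuation does not depend on the model used for the Fukaya algebra of $\GG$. Indeed, the equivalences in (F3) are filtered, and their constant terms have valuation at least $\hbar>\eps$ by Lemma \ref{lem:spheres}(1).

Finally, none of $\GG$, $\eta$, $R$, $\ell$, $\eps$ depends on $E$. The constants are uniform for nearby forms $\omega_t$, with $\GG_t$ defined by the same spheres in the charts for $\omega_t$. This proves the last assertion.
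\end{proof}

\section{Fukaya categories under Maslov flow}\label{sec:flow}

Let $\omega_t$ be a Maslov flow on $[0,T]$ and let $\val(w)>T$. Put $w_t=q^{-t}w$, and choose $v>0$ with $\val(w_t)\ge v$ for all $t$. Fix $s\in[0,T]$, and let $\GG_t$ and $\eps$ be given by Theorem \ref{thm:versal} for $t$ near $s$. Write $\tau=t-s$ and $\GG=\GG_s$.

\subsection{Rescaling the algebra of the spheres}

Choose a smooth family of diffeomorphisms $f_t$ of $X$ with $f_s=\operatorname{id}$ and $f_t(\GG)=\GG_t$, symplectic near the intersection points. Replacing $\omega_t$ by $f_t^*\omega_t$, we may assume that $\GG_t=\GG$. For $\tau$ small, (F5) gives one system of operations $m_{k,\beta}$ for all the forms $\omega_t$. We write
\[ m^t_k=\sum_\beta q^{\omega_t(\beta)}m_{k,\beta}. \]

At each ordered self-intersection point $x$ of $\GG$, choose a path of Lagrangian subspaces from one branch to the other, with the reversed path at $\ol x$. These paths assign integer degrees to the points $x$. Forms on the spheres keep their usual degree. The paths also define a Maslov class $\mu\in H^2(X,\GG)$ lifting $2c_1(X)$. By the index formula,
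\begin{equation}\label{eq:index}
\deg m_{k,\beta}=2-k-\mu(\beta).
\end{equation}

The relative class $[\omega_t]-[\omega_s]+\tau\mu/2$ maps to zero in $H^2(X,\R)$. It therefore comes from a class in $H^1(\GG,\R)$, which may be chosen to tend to zero as $t\to s$. The spheres are simply connected, so $H^1(\GG,\R)$ is spanned by the classes that count changes of branch. Hence there are real numbers $a_t(x)=-a_t(\ol x)$, tending to zero as $t\to s$, such that a polygon with inputs $x_1,\dots,x_k$ and output $x_0$ satisfies
\begin{equation}\label{eq:areas}
\omega_t(\beta)=\omega_s(\beta)-\frac{\tau}{2}\mu(\beta)+a_t(x_0)-\sum_{i=1}^k a_t(x_i).
\end{equation}
Here $a_t$ is defined to be zero on forms.

Define an automorphism of $CF(\GG,\GG)\otimes\Lambda$ on homogeneous generators by
\[ \Phi(x)=q^{\tau(\deg x-1)/2+a_t(x)}\,x . \]

\begin{lemma}\label{lem:rescale}
For all $k\ge0$,
\[ m^t_k(\Phi x_1,\dots,\Phi x_k)=q^{-\tau/2}\,\Phi\, m^s_k(x_1,\dots,x_k). \]
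The map $\Phi$ changes valuations by an amount that tends to zero as $t\to s$.
\end{lemma}

\begin{proof}
Consider the term of class $\beta$ with output $x_0$. By \eqref{eq:areas}, its exponent on the left is
\[ \omega_s(\beta)+a_t(x_0)+\frac\tau2\Bigl(\sum_{i=1}^k(\deg x_i-1)-\mu(\beta)\Bigr). \]
By \eqref{eq:index}, the expression in brackets equals $\deg x_0-2$. This gives the exponent on the right. The second assertion holds because only finitely many degrees occur.
\end{proof}

\subsection{Equivalence of categories}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
For $\gamma>0$, let $\cM_t^\gamma$ be the full subcategory of $\Fuk(X,\omega_t,w_t)$ consisting of the branes supported on $\GG$ with $\val(b)\ge\gamma$. By Theorem \ref{thm:versal}, every brane is a summand of an object of $\cM^\eps_t$. So any full subcategory containing $\cM_t^\eps$ has split closure $\Fuk^\pi(X,\omega_t,w_t)$.

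Take $t$ so close to $s$ that $\Phi$ changes valuations by at most $\eps/3$. Let $\Phi$ act on matrix-valued cochains through the Floer factor. We have $\Phi(1)=q^{-\tau/2}\cdot1$. By Lemma \ref{lem:rescale}, $\Phi$ therefore takes a Maurer-Cartan solution for $\omega_s$ with potential $w_s$ to a solution for $\omega_t$ with potential $q^{-\tau}w_s=w_t$. Its inverse does the reverse. All the series converge as long as the valuations on both sides are positive. Thus
\[ \cM_t^{\eps}\ \subset\ \Phi\bigl(\cM_s^{2\eps/3}\bigr)\ \subset\ \cM_t^{\eps/3}. \]
By Lemma \ref{lem:rescale} again, $\Phi$ is a strict isomorphism of $A_\infty$ categories from $q^{-\tau/2}\cdot\cM_s^{2\eps/3}$ onto the middle category. Passing to split closures gives a quasi-equivalence
\[ q^{-\tau/2}\cdot\Fuk^\pi(X,\omega_s,w_s)\ \simeq\ \Fuk^\pi(X,\omega_t,w_t) \]
for all $t$ in a neighborhood of $s$. Finitely many such neighborhoods cover $[0,T]$. Composing the corresponding equivalences and their inverses gives $\Psi$.

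For the last assertion, write $\Psi(E)$ as the image of an idempotent $e$ on a brane. The cone of $1-e$ is a brane, and it is isomorphic to $\Psi(E)\oplus\Psi(E)[1]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:apps}]
For (1), the Ricci form represents $2\pi c_1(X)$, so the flow is a Maslov flow.

For (2), the path $\omega+(t-u)\kappa$, $u\in[0,t]$, is a Maslov flow ending at $\omega$, and $\val(q^tw)>t$. Dividing a symplectic form by $t$ divides all areas by $t$, which is the stated substitution.

For (3), the blow-up forms depend smoothly on $\lambda$ \cite{mp}. They lie in the classes $\pi^*[\omega]-\lambda e$, where $\pi$ is the blow-down and $e$ is dual to the exceptional divisor. The first Chern class of the blow-up is $-(n-1)e$. So decreasing $\lambda$ at speed $n-1$ is a Maslov flow, and it takes time $(\lambda-\lambda')/(n-1)$ to reach $X_{\lambda'}$.
\end{proof}

\end{document}
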